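# The scaling-law flows: Sharp integral theorems for the scaling-law vector calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** In this paper we determine when the integral theorems of the scaling-law vector calculus hold with absolutely convergent integrals. The power laws are replaced by arbitrary continuous monotone functions, which may be singular. For $r>1$, the Gauss–Ostrogradsky-like, Stokes-like and Green-like theorems hold on all $C^r$ domains and surfaces if and only if these functions are locally Hölder continuous with exponent $1/r$. The proof rests on an endpoint inequality for the Jacobian of a $C^r$ map, which extends the Colombini–Jannelli–Spagnolo lemma from one function to any number of functions. For power laws with exponents at most one we also prove a trace theorem. It gives global solutions of the Navier–Stokes-type equations that obey the integral balance laws on every control volume of the critical smoothness.

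## 1. Introduction

The calculus with respect to monotone functions replaces each differential $dx_i$ by a Stieltjes differential $dg_i(x_i)$. Continuum models of fractal media with power-law weights were developed by Tarasov [3], by Li and Ostoja-Starzewski [4,5], and by Balankin and Elizarraraz [6]. The one-variable calculus for Cantor staircases was developed by Parvate and Gangal [7].

The scaling-law vector calculus, in which $g_i=\lambda_ix_i^{D_i}$, was proposed by Yang in 2020 [1] and continued in [2]. Yang stated Gauss–Ostrogradsky-like, Stokes-like and Green-like theorems and derived Navier–Stokes-type equations from them. These derivations are formal. Where the $g_i$ are smooth, the theorems follow from a change of variables. Where they are not, the area element is singular, and it may have infinite mass on a $C^2$ surface. For power laws this can happen at the coordinate planes, and for singular monotone functions it can happen anywhere.

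Two rigorous theories apply to this problem. Consider a $k$-dimensional surface and a common Hölder exponent $D<1$.

The first is the integration of Hölder forms, studied by Harrison and Norton [8], Züst [9] and Bouafia [10]. Züst's integral $\int\phi\,dg_1\wedge\dots\wedge dg_k$ requires $D>1-1/k$ even for Lipschitz $\phi$, and in general it is not given by a measure.

The second is the regularity of roots. Colombini, Jannelli and Spagnolo [11] and Tarama [12] proved that $|f|^{1/r}$ is absolutely continuous when $f\in C^r$. Ghisi and Gobbino [13] proved the optimal result that its gradient lies in weak $L^{r/(r-1)}$. This settles line integrals for power laws. For $k\ge2$, Hölder's inequality again leads to the restriction $D>1-1/k$.

The aim of this paper is to remove that restriction and to find the exact condition. The main results are the following.

* The integral theorems hold on all $C^r$ domains and surfaces exactly when every $g_i$ is locally $1/r$-Hölder (Theorem 1). For the power laws of [1] the condition is $r\min_iD_i\ge1$, with equality allowed.
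* The number of preimages under a $C^r$ map is integrable against every product of measures with $\mu_i(J)\le|J|^{1/r}$ for all intervals $J$ (Theorem 2). To our knowledge this is new for maps of two or more variables.
* For power laws with $1/r\le D_i\le1$, the Gauss–Ostrogradsky-like theorem extends to Sobolev fields (Theorem 3), and hence to global finite-energy flows (Theorem 4).

The proof of Theorem 2 uses Yomdin's method of polynomial approximation and reparametrization [14–16], with a stopping-time decomposition of the kind used by Fefferman and Phong [18].

Section 2 fixes the operators and tools. Section 3 proves the integral theorems, Section 4 treats the flows, and Section 5 concludes.

## 2. Preliminaries

### 2.1. The calculus with respect to monotone functions

Let $g_1,\dots,g_n:\mathbb R\to\mathbb R$ be continuous, nondecreasing and nonconstant, with Stieltjes measures $\mu_1,\dots,\mu_n$. Put
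$$G(x)=(g_1(x_1),\dots,g_n(x_n)),\qquad dV=d\mu_1\cdots d\mu_n .$$
The map $G$ carries $dV$ to Lebesgue measure on $G(\mathbb R^n)$.

Let $C^l_g$ be the class of fields $F=U\circ G$ with $U\in C^l(\mathbb R^n)$, and define
$$\partial_i^gF=(\partial_iU)\circ G .$$
This does not depend on the choice of $U$, because $G(\mathbb R^n)$ is a product of nondegenerate intervals. Where $g_i'$ exists and is positive, $\partial_i^g$ is the Leibniz derivative $(g_i')^{-1}\partial/\partial x_i$.

### 2.2. The scaling-law condition

Let $r>1$. The system $g$ satisfies **condition $(H_r)$** if for each $b>0$ there is $\Lambda<\infty$ such that
$$\mu_i(J)\le\Lambda|J|^{1/r}\quad\text{for all } i \text{ and all intervals }J\subset[-b,b]. \tag{1}$$

The power laws
$$g_i(t)=\lambda_i\,\mathrm{sgn}(t)|t|^{D_i},\qquad \lambda_i>0,\ D_i>0, \tag{2}$$
satisfy $(H_r)$ exactly when $rD_i\ge1$ for all $i$. The middle-thirds Cantor staircase satisfies it exactly when $r\ge\log3/\log2$.

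For a positive Borel measure $\mu$ on $\mathbb R$ we write $[\mu]=\sup_J\mu(J)/|J|^{1/r}$, the supremum being over bounded nondegenerate intervals.

### 2.3. The scaling-law gradient

We put $\nabla_g=(\partial_1^g,\dots,\partial_n^g)$ and $\Delta_g=\nabla_g\cdot\nabla_g$. This is the normalization of [4,5], and it agrees with the definition of the divergence in [1] as flux per unit volume.

The coordinate formula in [1] has an additional factor $g_i'$, which must be omitted. To see this, take the unit cube with $g_1=x^2$, $g_2=y$, $g_3=z$ and the field $(x^2,0,0)$. The flux is $1$. With the additional factor, the volume integral would be $\int_0^1(2x)^2dx=4/3$.

### 2.4. The $C^r$ maps

Write $r=m+\alpha$, where $m\ge1$ is an integer and $0<\alpha\le1$. Throughout, $C^r$ means $C^{m,\alpha}$. For integer $r$ this class contains the $r$ times continuously differentiable maps.

Vectors and matrices carry the maximum norm of their entries, and $f'$ is the Jacobian matrix. On $Q=[0,1]^k$ we use the seminorms
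$$[f]_r=\max_{|\beta|=m}\sup_{x\ne z}\frac{|\partial^\beta f(x)-\partial^\beta f(z)|}{|x-z|^\alpha},\qquad \|f\|_r=\max\Big\{[f]_r,\ \sup_Q\mathcal Jf\Big\},$$
where
$$\mathcal Jf(x)=\max_{1\le|\beta|\le m}|\partial^\beta f(x)| .$$
For a closed dyadic cube $R\subset Q$, let $\ell(R)$ be its side, and let $\tau_R(x)=x_R+\ell(R)x$ map $Q$ onto $R$.

We need two elementary facts. First, Taylor's formula and $\sum_\gamma1/\gamma!=e^k$ give
$$\mathcal Jf(z)\le e^k\big(\mathcal Jf(x)+[f]_r\big)\qquad(x,z\in Q). \tag{3}$$
Second,
$$\{x:\ f'(x)=0,\ \mathcal Jf(x)>0\}\ \text{ has Lebesgue measure zero.} \tag{4}$$
Indeed, a nonzero derivative of least positive order at such a point places it on one of the $C^1$ hypersurfaces $\{\partial^\gamma f_i=0,\ \nabla\partial^\gamma f_i\ne0\}$ with $1\le|\gamma|\le m-1$.

### 2.5. The Yomdin–Gromov parametrization

We use the algebraic lemma of Yomdin and Gromov ([14], [15, §3.3]; see also [17, §1.1]):

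*Let $Y\subset[0,1]^N$ be a semialgebraic set of dimension at most $k$, and let $p\ge1$ be an integer. Then $Y$ is the union of the images of at most $C$ maps $(0,1)^k\to Y$ that are $p$ times continuously differentiable, with derivatives up to order $p$ bounded by $C$. The constant depends only on $N$, $k$, $p$, and the number and degrees of the polynomials defining $Y$.*

**Lemma 1.** *There is $C_1=C_1(k,r)\ge1$ with the following property. Let $u\in C^r(Q;\mathbb R^k)$ satisfy $[u]_r\le1$. Then each of the sets $\{|u'|\le1\}$ and $\{|u|\le1\}$ is covered by the images of at most $C_1$ maps $\psi_j\in C^r(Q;Q)$ with $\|u\circ\psi_j\|_r\le C_1$.*

*Proof.* Write $u=P+S$, where $P$ is the Taylor polynomial of degree $m$ at the origin. Then $\sup|S|\le e^k$ and $\|S\|_r\le e^k$. So $\{|u'|\le1\}$ lies in
$$X=\{x\in Q:|P'(x)|\le1+e^k\}.$$

After a fixed rescaling, apply the algebraic lemma with $p=m+1$ to the graph of $P'$ over $X$. We obtain a bounded number of maps $\psi_j$ covering $X$ such that $\psi_j$ and $P'\circ\psi_j$ have bounded derivatives of orders $0,\dots,m+1$. They extend to $C^{m,1}$ maps on $Q$.

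The identity $(P\circ\psi_j)'=(P'\circ\psi_j)\psi_j'$ bounds $\|P\circ\psi_j\|_r$, and the chain rule bounds $\|S\circ\psi_j\|_r$. For the second set, use the graph of $P$ over $\{|P|\le1+e^k\}$ instead. ∎

## 3. The scaling-law vector calculus

### 3.1. The line, surface and volume integrals

A **$C^r$ surface** of dimension $k$ is a compact oriented $k$-dimensional $C^r$ manifold $M$, possibly with boundary and corners, together with a $C^r$ map $f:M\to\mathbb R^n$. The map need not be an immersion. Fields on $\mathbb R^n$ are evaluated on $M$ through $f$.

Let $I=(i_1,\dots,i_k)$, $f_I=(f_{i_1},\dots,f_{i_k})$ and $\mu_I=\mu_{i_1}\otimes\dots\otimes\mu_{i_k}$. Let $M_I$ be the set of interior points at which $f_I$ has invertible differential, and let $s_I=\pm1$ be its orientation sign there. Define a Borel measure on $M$ by
$$|dg_I|(X)=\int_{\mathbb R^k}\#\{x\in X\cap M_I:f_I(x)=y\}\,d\mu_I(y). \tag{5}$$
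When it is finite, put
$$dg_I=dg_{i_1}\wedge\dots\wedge dg_{i_k}=s_I\,|dg_I| .$$
In dimension zero, integration is the usual signed sum.

If the $g_i$ are absolutely continuous, a change of variables on $M_I$ gives
$$dg_I=g_{i_1}'(f_{i_1})\cdots g_{i_k}'(f_{i_k})\,df_{i_1}\wedge\dots\wedge df_{i_k}.$$
Thus for power laws these are the elements used in [1].

The line element is $d\mathbf l=(dg_1,\dots,dg_n)$. The area element $d\mathbf S$ of a hypersurface has components
$$dS_i=(-1)^{i-1}dg_1\wedge\dots\wedge\widehat{dg_i}\wedge\dots\wedge dg_n,$$
and we put $|d\mathbf S|=\sum_i|dS_i|$. On the boundary of a domain, $dS_i$ counts the transversal crossings of lines parallel to the $i$-th axis, with sign $+$ at exits and $-$ at entries.

### 3.2. The Gauss–Ostrogradsky-like, Stokes-like and Green-like theorems

**Theorem 1.** *Let $n\ge2$ and $r>1$. The following are equivalent:*

*(a) $g$ satisfies $(H_r)$;*

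*(b) all the measures (5) are finite on every $C^r$ surface of every dimension;*

*(c) $|d\mathbf S|(\partial\Omega)<\infty$ for every bounded domain $\Omega$ with $C^r$ boundary.*

*If they hold, then for every $C^r$ surface of dimension $k\ge1$, every $(k-1)$-tuple $I$ and every $F\in C^1_g$,*
$$\sum_{i=1}^n\int_M\partial_i^gF\;dg_i\wedge dg_I=\int_{\partial M}F\,dg_I . \tag{6}$$

*If they fail and the $g_i$ are strictly increasing, then there is a bounded $C^r$ domain $\Omega$ for which the functional $\mathbf F\mapsto\int_\Omega\nabla_g\cdot\mathbf F\,dV$ is not represented by any finite vector measure.*

The last assertion shows that the threshold cannot be lowered by choosing another area element.

Under $(H_r)$, formula (6) contains the following identities for $C^r$ domains and surfaces and for $\mathbf F\in C^1_g$. All the integrals converge absolutely. The Gauss–Ostrogradsky-like theorem is
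$$\int_\Omega\nabla_g\cdot\mathbf F\,dV=\int_{\partial\Omega}\mathbf F\cdot d\mathbf S. \tag{7}$$
For $n=3$, the Stokes-like theorem is
$$\int_M(\nabla_g\times\mathbf F)\cdot d\mathbf S=\oint_{\partial M}\mathbf F\cdot d\mathbf l .$$
For $n=2$, the Green-like theorem is
$$\int_\Omega(\partial_1^gF_2-\partial_2^gF_1)\,dV=\oint_{\partial\Omega}F_1\,dg_1+F_2\,dg_2 .$$
For $X,Y\in C^2_g$, applying (7) to $X\nabla_gY$ and $Y\nabla_gX$ gives the Green-like identities
$$\int_\Omega(X\Delta_gY+\nabla_gX\cdot\nabla_gY)\,dV=\int_{\partial\Omega}X\nabla_gY\cdot d\mathbf S,$$
$$\int_\Omega(X\Delta_gY-Y\Delta_gX)\,dV=\int_{\partial\Omega}(X\nabla_gY-Y\nabla_gX)\cdot d\mathbf S .$$
For $g_i(t)=t$ these are the classical formulas. Theorem 1 is proved in Sections 3.3–3.6.

### 3.3. The Jacobian inequality

Let $N(f,y)$ be the number of points $x\in Q$ with $f(x)=y$.

**Theorem 2.** *Let $f\in C^r(Q;\mathbb R^k)$, and let $\mu=\mu_1\otimes\dots\otimes\mu_k$ with $[\mu_i]<\infty$. Then*
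$$\int_{\mathbb R^k}N(f,y)\,d\mu(y)\le C(k,r)\prod_{i=1}^k[\mu_i]\,\|f_i\|_r^{1/r}. \tag{8}$$

For $d\mu_i=|t|^{1/r-1}dt$, the area formula turns (8) into
$$\int_{\{f_1\cdots f_k\ne0\}}\frac{|\det f'|}{|f_1\cdots f_k|^{1-1/r}}\,dx\le C(k,r)\prod_{i=1}^k\|f_i\|_r^{1/r}. \tag{9}$$
For $k=1$, (9) is the estimate of [11,12], and (8) is closely related to the bounds on gaps between critical values in [19].

We first treat bounded weights. Let $\mathcal W_L$ consist of the products $W(y)=\prod_iw_i(y_i)$ in which $w_i$ is continuous, $0\le w_i\le L$, and $\int_Jw_i\le|J|^{1/r}$ for every interval $J$. Define
$$E(f,W;X)=\int_XW(f(x))\,|\det f'(x)|\,dx,$$
$$A_k(L)=\sup\{E(f,W;Q):\ \|f\|_r\le1,\ W\in\mathcal W_L\}.$$
Note that $A_k(L)\le k!\,L^k<\infty$.

For a $C^1$ map $\psi:Q\to Q$, the area formula gives
$$E(f,W;\psi(Q))\le E(f\circ\psi,W;Q). \tag{10}$$
For $\varepsilon>0$, let $W_\varepsilon$ have the factors $\varepsilon^{1-1/r}w_i(\varepsilon t)$. Then
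$$E(\varepsilon f,W;X)=\varepsilon^{k/r}E(f,W_\varepsilon;X),\qquad W_\varepsilon\in\mathcal W_{L\varepsilon^{1-1/r}} . \tag{11}$$
In particular, $W_\varepsilon\in\mathcal W_L$ when $\varepsilon\le1$.

**Lemma 2.** *The number $A_k=\sup_LA_k(L)$ is finite.*

*Proof.* We use induction on $k$, with $A_0=1$. Fix $L$. None of the constants below depends on $L$ or on the weight $W\in\mathcal W_L$.

*Step 1: the region of large gradient.* We claim that for $\|h\|_r\le1$ and $0<t\le1$,
$$E(h,W;\{|h'|\ge t\})\le C_2(k,r,t). \tag{12}$$

Extend $h-h(0)$ to $\mathbb R^k$ with $C^r$ norm at most $C(k,r)$. Let $x_0\in Q$ satisfy $|h'(x_0)|\ge t$. After permuting the variables and the components, we have $|\partial_1h_1(x_0)|\ge t$.

Apply the inverse function theorem to $x\mapsto(h_1(x),x_2,\dots,x_k)$. It gives a local inverse $\Psi$ on a closed cube $B$ of side $\sigma$, such that $\Psi(B)$ contains the ball of radius $\sigma'$ about $x_0$. The positive numbers $\sigma,\sigma'$ and a bound for the $C^r$ seminorms of $\Psi$ depend only on $k,r,t$. In these coordinates
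$$h\circ\Psi(s,z)=(s,v_s(z)), \tag{13}$$
where the maps $v_s$ of $k-1$ variables have uniformly bounded $C^r$ seminorms. Hence
$$E(h,W;\Psi(B))=\int w_1(s)\left(\int\prod_{i\ge2}w_i(v_{s,i}(z))\,|\det v_s'(z)|\,dz\right)ds .$$

By the induction hypothesis and (11), the inner integral is at most $C(k,r,t)A_{k-1}$. The integral of $w_1$ over the range of $s$ is at most $\sigma^{1/r}$. The set $\{|h'|\ge t\}$ is covered by a bounded number of balls of radius $\sigma'$ centred in it, so (12) follows.

*Step 2: nowhere flat maps.* Put $K=2e^k$ and
$$\mathcal F=\{h:\ \|h\|_r\le1,\ \mathcal Jh\ge1/K\text{ on }Q\},\qquad \theta(t)=\sup_{h\in\mathcal F}\big|\{|h'|\le t\}\big| .$$
We claim that $\theta(t)\to0$ as $t\to0$.

Otherwise there are $\eta>0$, $t_j\to0$ and $h_j\in\mathcal F$ with $|\{|h_j'|\le t_j\}|\ge\eta$. By the Arzelà–Ascoli theorem, a subsequence of $h_j-h_j(0)$ converges uniformly, with its derivatives up to order $m$, to some $h\in\mathcal F$. Then $|\{|h'|\le t\}|\ge\eta$ for every $t>0$. So $|\{h'=0\}|\ge\eta$, contrary to (4).

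*Step 3: the region of small gradient.* Let $h\in\mathcal F$. Let $\delta$ be a negative power of $2$ with $C_1\delta^r\le1$, and put $Z=\{|h'|\le\delta^{r-1}\}$.

On a dyadic cube of side $\delta$ that meets $Z$, we have $|h'|\le(k+1)\delta^\alpha$. The number of such cubes is therefore at most $\delta^{-k}\theta((k+1)\delta^\alpha)$.

For such a cube $R$, the map $u=\delta^{-r}h\circ\tau_R$ satisfies $[u]_r\le1$, and $Z\cap R=\tau_R(\{|u'|\le1\})$. By Lemma 1, $Z\cap R$ is covered by the images of at most $C_1$ maps $\tau_R\circ\psi_j$ with
$$\|h\circ\tau_R\circ\psi_j\|_r\le C_1\delta^r\le1 .$$
From (10) and (11) we get
$$E(h,W;Z\cap R)\le C_1^{1+k/r}\delta^kA_k(L).$$
Summing over $R$ and using (12) outside $Z$, we obtain
$$E(h,W;Q)\le C_2(k,r,\delta^{r-1})+C_1^{1+k/r}\,\theta\big((k+1)\delta^\alpha\big)\,A_k(L). \tag{14}$$

*Step 4: reduction to nowhere flat maps.* Let $\|f\|_r\le1$. For each dyadic cube put $\varepsilon_R=\|f\circ\tau_R\|_r\le1$. Select the maximal dyadic cubes for which
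$$\varepsilon_R>K\ell(R)^r .$$
They have disjoint interiors, and $Q$ is not among them. Comparison with the parent cube gives $\varepsilon_R\le K(2\ell(R))^r$ for each selected $R$. Hence
$$\sum_R\varepsilon_R^{k/r}\le2^kK^{k/r}\sum_R\ell(R)^k\le2^kK^{k/r}. \tag{15}$$

If $x$ lies in no selected cube, then $\ell\,|f'(x)|\le K\ell^r$ for arbitrarily small $\ell$. So $f'(x)=0$, and these points contribute nothing to $E$.

For a selected cube, $h_R=\varepsilon_R^{-1}f\circ\tau_R$ satisfies $\|h_R\|_r=1$ and $[h_R]_r<1/K$. Thus $\sup\mathcal Jh_R=1$, and (3) gives $\mathcal Jh_R\ge e^{-k}-1/K=1/K$ everywhere. That is, $h_R\in\mathcal F$.

By (10) and (11),
$$E(f,W;Q)\le\sum_R\varepsilon_R^{k/r}E(h_R,W_{\varepsilon_R};Q),\qquad W_{\varepsilon_R}\in\mathcal W_L .$$
Inserting (14) and (15) and taking the supremum, we find
$$A_k(L)\le2^kK^{k/r}\Big(C_2(k,r,\delta^{r-1})+C_1^{1+k/r}\theta\big((k+1)\delta^\alpha\big)A_k(L)\Big).$$
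By Step 2 we can choose $\delta=\delta(k,r)$ so that the coefficient of $A_k(L)$ on the right is at most $1/2$. Since $A_k(L)$ is finite, that term can be absorbed. The resulting bound does not depend on $L$. ∎

### 3.4. The passage to singular measures

We need a Sard theorem for product measures. Its rank-zero part is a case of Moreira's theorem [20], and we include a short proof.

**Lemma 3.** *Under the assumptions of Theorem 2, the sets $f(\{\det f'=0\})$ and $f(\partial Q)$ are $\mu$-null.*

*Proof.* By rescaling we may assume $\|f\|_r\le1$. A set of diameter $d$ has $\mu$-measure at most $Cd^{k/r}$.

Let $Z=\{f'=0\}$. For a dyadic cube $R$, apply Lemma 1 to $\ell(R)^{-r}f\circ\tau_R$. It covers $f(Z\cap R)$ by at most $C_1$ sets of diameter at most $C\ell(R)^r$, so
$$\mu(f(Z\cap R))\le C|R| .$$
Hence Lebesgue-null subsets of $Z$ have $\mu$-null images.

By (4) and the Lebesgue density theorem, it remains to consider the density points of $Z_0=\{\mathcal Jf=0\}$. Taylor's formula gives $|f'(x)|\le C\operatorname{dist}(x,Z_0)^{r-1}$. For dyadic cubes $R$ shrinking to a density point we therefore have $\operatorname{diam}f(R)=o(\ell(R)^r)$, and so $\mu(f(R))=o(|R|)$. For any $\eta>0$, the maximal dyadic cubes with $\mu(f(R))\le\eta|R|$ cover the density points, and their images have total measure at most $\eta$. Thus $\mu(f(Z))=0$.

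For $k=1$ there are no other critical points. Let $k\ge2$, and argue by induction. Near a point with $f'\ne0$, an extension of $f$ has the form (13). Its critical values there lie in the compact set $\{(s,v_s(z)):\det v_s'(z)=0\}$. Each section $s=\text{const}$ of this set is null by the induction hypothesis, so the set is $\mu$-null by Fubini's theorem. Countably many such neighbourhoods cover $Q\setminus Z$.

Finally, compose $f$ with the projection onto a face of $Q$. Every point is critical for this map, so the image of the face is null. ∎

*Proof of Theorem 2.* If some $f_i$ is constant or some $\mu_i$ vanishes, both sides of (8) are zero. Otherwise we rescale each component and each measure so that $\|f_i\|_r=[\mu_i]=1$.

Let $N^*(y)$ count the interior solutions of $f(x)=y$ with $\det f'(x)\ne0$. This function is lower semicontinuous by the inverse function theorem. By Lemma 3 it equals $N(f,\cdot)$ $\mu$-almost everywhere.

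Let $\kappa_\varepsilon$ be a nonnegative mollifier. The weight $W^\varepsilon=\prod_i(\mu_i*\kappa_\varepsilon)(y_i)$ lies in some $\mathcal W_L$, and $W^\varepsilon dy\to\mu$ vaguely. Lower semicontinuity, the area formula and Lemma 2 give
$$\int N^*d\mu\le\liminf_{\varepsilon\to0}\int N^*W^\varepsilon dy=\liminf_{\varepsilon\to0}E(f,W^\varepsilon;Q)\le A_k .\qquad∎$$

### 3.5. The proof of the integral theorems

Assume $(H_r)$, and let $(M,f)$ be a $C^r$ surface with $f(M)\subset(-b,b)^n$. Cover $M$ by finitely many closed coordinate cubes, and apply Theorem 2 to the restrictions of the $\mu_i$ to $[-b,b]$. This gives
$$|dg_I|(M)\le C(M,f,r)\,\Lambda^k. \tag{16}$$
Thus (a) implies (b), and (b) plainly implies (c).

To prove (6) we approximate $g$ by
$$g_i^\varepsilon(t)=(g_i*\kappa_\varepsilon)(t)+\varepsilon t,\qquad0<\varepsilon<1. \tag{17}$$
These are smooth increasing diffeomorphisms of $\mathbb R$. They converge locally uniformly to $g_i$ and satisfy (1) with constants independent of $\varepsilon$.

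**Lemma 4.** *Let $g^j\to g$ locally uniformly, with constants in (1) independent of $j$. Let $\phi_j\to\phi$ in $C(M)$. Then*
$$\int_M\phi_j\,dg_I^j\to\int_M\phi\,dg_I .$$

*Proof.* The case $k=0$ is trivial. For $k\ge1$, the uniform bound (16) allows us to assume $\phi_j=\phi\in C^1(M)$.

Let $Y$ be the complement of the compact set $f_I(M\setminus M_I)$. By Lemma 3, that compact set is null for $\mu_I$, for each $\mu_I^j$, and for Lebesgue measure. Put
$$T(y)=\sum_{f_I(x)=y}s_I(x)\phi(x)\quad(y\in Y),\qquad T(y)=0\quad(y\notin Y).$$
The map $f_I$ is a proper local diffeomorphism over $Y$, so $T$ is continuous on $Y$. Also $T$ has compact support, and
$$\int_M\phi\,dg_I=\int T\,d\mu_I .$$
The same formula holds for each $g^j$, with the same $T$.

We claim that
$$\int|T|^{1+1/k}d\mu_I\le C, \tag{18}$$
where $C$ depends on $g$ only through the constants in (1).

Suppose first that the $g_i$ are smooth diffeomorphisms. Let $G_I(y)=(g_{i_1}(y_1),\dots,g_{i_k}(y_k))$, $u=G_I\circ f_I$ and $\widetilde T=T\circ G_I^{-1}$. Let $\omega_l$ be $du_1\wedge\dots\wedge du_k$ with the factor $du_l$ omitted. For $\zeta\in C_c^\infty(\mathbb R^k)$, the area formula and the classical Stokes theorem give
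$$\Big|\int\widetilde T\,\partial_l\zeta\,d\xi\Big|=\Big|\int_M\phi\,d(\zeta\circ u)\wedge\omega_l\Big|\le\sup|\zeta|\left(\int_{\partial M}|\phi|\,|\omega_l|+\int_M|d\phi\wedge\omega_l|\right).$$

The boundary integral is bounded by (16) in dimension $k-1$. In a coordinate cube, expand the determinant $d\phi\wedge\omega_l$ along the row $d\phi$. Each resulting minor is the Jacobian of $k-1$ components of $u$ on a slice where one coordinate is fixed. Theorem 2 in dimension $k-1$ bounds its integral over each slice, uniformly in the slice. For $k=1$ we have $\omega_l=1$, and both bounds are immediate.

Thus $\widetilde T$ has uniformly bounded total variation. It has compact support of measure at most $\mu_I([-b,b]^k)$. The Sobolev inequality for $BV$ functions bounds it in $L^{k/(k-1)}$, hence in $L^{1+1/k}$. Changing variables gives (18) in the smooth case. Since $|T|$ is lower semicontinuous, (18) passes to general $g$ through (17).

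Let $T_a$ be the truncation of $T$ to $[-a,a]$. It is bounded, compactly supported and continuous $\mu_I$-almost everywhere. Since $\mu_I^j\to\mu_I$ vaguely,
$$\int T_a\,d\mu_I^j\to\int T_a\,d\mu_I .$$
By (18), replacing $T_a$ by $T$ changes each of these integrals by at most $Ca^{-1/k}$. Letting $a\to\infty$ completes the proof. ∎

Now let $F=U\circ G$. For the system (17) and the field $U\circ G^\varepsilon$, formula (6) is the classical Stokes theorem for the form $U\,d\xi_I$ and the $C^1$ map $G^\varepsilon\circ f$. The functions $U\circ G^\varepsilon\circ f$ and $(\partial_iU)\circ G^\varepsilon\circ f$ converge uniformly. Lemma 4, applied to $M$ and to the faces of $\partial M$, gives (6) in the limit.

### 3.6. The sharpness of the condition

We use oscillating graphs, as in the one-variable examples of [13]. Suppose that $(H_r)$ fails, say for $g_1$. Then there are intervals $J_j=[a_j,a_j+\ell_j]$ in a bounded set with $\mu_1(J_j)\ell_j^{-1/r}\to\infty$. Necessarily $\ell_j\to0$. Passing to a subsequence, we find $a\in\mathbb R$ such that
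$$\mu_1(J_j)\ge4^j\ell_j^{1/r},\qquad|a_j-a|+\ell_j\le4^{-jr}\qquad(j\ge1).$$
Put $N_j=\lfloor3^{-j}\ell_j^{-1/r}\rfloor\ge1$. Then
$$N_j\,\mu_1(J_j)\ge\tfrac12(4/3)^j\to\infty .$$

Choose $\chi\in C_c^\infty(0,1)$ equal to $1$ on $[1/3,2/3]$, and define
$$h_j(t)=\chi(s)\big(a_j-a+2\ell_j\sin(6\pi N_js)\big),\qquad s=2^jt-1 .$$
These functions have disjoint supports in $(0,1)$. Their $C^r$ norms are at most
$$C\,2^{jr}\big(4^{-jr}+\ell_jN_j^r\big)\le C'(2/3)^{jr}.$$
Hence $h=a+\sum_jh_j$ belongs to $C^r$. For integer $r$ it is even $r$ times continuously differentiable. It takes every value in $J_j$ at least $N_j$ times with nonzero derivative.

Take $b$ so large that $\mu_i((-b,b))>0$ for all $i$ and $b>1+\sup|h|+\sup_j(|a_j|+\ell_j)$. Choose a bounded smooth domain that agrees with $\{x_1<0\}$ in $(-b,b)^n$. Let $\Omega$ be its image under the $C^r$ diffeomorphism
$$x\mapsto(x_1+h(x_2),x_2,\dots,x_n).$$
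Every line parallel to the second axis, with $x_1\in J_j$ and $|x_i|<b$ for $i\ge3$, crosses $\partial\Omega$ transversally at least $N_j$ times. Therefore
$$|dS_2|(\partial\Omega)\ge N_j\,\mu_1(J_j)\prod_{i\ge3}\mu_i((-b,b)) . \tag{19}$$
The right side tends to infinity, so (c) fails.

Suppose in addition that the $g_i$ are strictly increasing. Then
$$\int_\Omega\partial_2^g(U\circ G)\,dV=\int_{G(\Omega)}\partial_2U\,d\xi .$$
If a finite measure represented this functional, then $\partial_2\mathbf 1_{G(\Omega)}$ would be a finite measure. Its mass would equal the integral of the essential variations of $\mathbf 1_{G(\Omega)}$ on the lines parallel to the second axis [21, Theorem 3.103]. Since $g_2$ is strictly increasing, each crossing above remains a jump of this indicator function. The mass would thus be at least the right side of (19) for every $j$, which is impossible. This completes the proof of Theorem 1. ∎

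### 3.7. The Gauss–Ostrogradsky-like theorem for Sobolev fields

Finite-energy flows are not known to be continuous, so they require a wider class of fields. For power laws this needs no additional smoothness of the boundary.

**Theorem 3.** *Let $g$ be given by (2) with $1/r\le D_i\le1$, and let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^r$ domain. For $F=U\circ G$ with $U\in C_c^\infty(\mathbb R^n)$,*
$$\int_{\partial\Omega}|F|\,|d\mathbf S|\le C\int_{\mathbb R^n}|\nabla_gF|\,dV, \tag{20}$$
*where $C$ does not depend on $F$. Consequently, every field $U\circ G$ with $U\in W^{1,1}_{\rm loc}(\mathbb R^n)$ has a trace in $L^1(|d\mathbf S|)$, and (7) holds for vector fields of this class.*

*Proof.* Let $\sigma$ be the image of $|d\mathbf S|$ under $G$. We show that
$$\sigma(\mathcal B)\le Cs^{n-1}\quad\text{for every cube }\mathcal B\text{ of side }s. \tag{21}$$
By Theorem 1, we may assume that $s\le1$ and that $\mathcal B$ meets $G(\partial\Omega)$.

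For nested intervals $J'\subset J$, the power laws satisfy
$$\mu_i(J')\le C(|J'|/|J|)^{1/r}\mu_i(J). \tag{22}$$
Indeed, if $\operatorname{dist}(0,J)\ge|J|$, the density of $\mu_i$ varies on $J$ by a factor of at most $2$. Otherwise $\mu_i(J)\ge c|J|^{D_i}$, while always $\mu_i(J')\le C|J'|^{D_i}$.

Write $G^{-1}(\mathcal B)=\prod_iJ_i$. Then $\mu_i(J_i)=s$. Also $|J_i|\le Cs$, because $g_i^{-1}$ is locally Lipschitz.

Put $k=n-1$, and cover $\partial\Omega$ by finitely many $C^r$ graph charts $\varphi:Q\to\partial\Omega$. For each chart, $\varphi^{-1}(\prod_iJ_i)$ is covered by a bounded number of dyadic cubes $R$ with $s/2<\ell(R)\le s$. Fix such a cube and a $k$-tuple $I$ of distinct indices. The map $f=\varphi_I\circ\tau_R$ satisfies $[f]_r\le\varepsilon$, where $\varepsilon=C_3s^r$ and $C_3>0$ depends only on the charts.

Let $B=\prod_{i\in I}B_i$ be any cube of side $\varepsilon$, with centre $c$. Apply the second case of Lemma 1 to $(f-c)/\varepsilon$. It covers $f^{-1}(B)$ by the images of at most $C_1$ maps $\psi_j$ with $\|f\circ\psi_j\|_r\le C_1\varepsilon$. By (22), the restricted measures satisfy
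$$[\mu_i|_{B_i}]\le C\varepsilon^{-1/r}\mu_i(B_i).$$
Theorem 2, applied to each $f\circ\psi_j$ and these measures, gives
$$\int_BN(f,y)\,d\mu_I(y)\le C\prod_{i\in I}\mu_i(B_i). \tag{23}$$

Cover each $J_i$ by consecutive intervals of length $\varepsilon$ that meet it. Their total $\mu_i$-measure is at most $s+C\varepsilon^{1/r}\le Cs$. Summing (23) over the products of these intervals gives the bound $Cs^k$. Summing over $R$, $I$ and the charts proves (21).

By the theorem of Meyers and Ziemer [22], a positive measure with property (21) satisfies $\int|U|\,d\sigma\le C\int|\nabla U|\,d\xi$ for $U\in C_c^\infty(\mathbb R^n)$. This is (20). The trace therefore extends by density to $W^{1,1}(\mathbb R^n)$, and both sides of (7) are continuous in that norm. For $U\in W^{1,1}_{\rm loc}$, multiply by a smooth cutoff equal to $1$ near $G(\overline\Omega)$. ∎

## 4. On the Navier–Stokes-type equations of the scaling-law flow

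Let $n=3$, and let time be measured by a further monotone function $g_0$, with measure $\mu_0$ and derivative $\partial_t^g$. The velocity $\mathbf v$ is measured in the coordinates $(g_0,G)$.

### 4.1. The transport theorem and the balance laws

Assume that $g_0,\dots,g_3$ satisfy $(H_r)$. Let $\Omega_0$ be a bounded $C^r$ domain, with corners allowed. Let $\Omega(t)=X(t,\Omega_0)$, where $X$ is of class $C^r$ on $[t_1,t_2]\times\overline\Omega_0$ and each $X(t,\cdot)$ is an orientation-preserving embedding.

Denote by $\Sigma$ the region swept out in space-time and by $\Gamma$ its lateral boundary. By Theorem 1, the outward area element $(d\mathcal S_0,d\boldsymbol{\mathcal S})$ of $\Gamma$ is a finite measure. For $\Xi,\mathbf v\in C^1_g$, apply (7) in four variables to the field $(\Xi,\Xi\mathbf v)$. This gives the transport theorem
$$\Big[\int_{\Omega(t)}\Xi\,dV\Big]_{t_1}^{t_2}+\int_\Gamma\Xi\,(d\mathcal S_0+\mathbf v\cdot d\boldsymbol{\mathcal S})=\int_\Sigma\big(\partial_t^g\Xi+\nabla_g\cdot(\Xi\mathbf v)\big)\,dV\,d\mu_0 . \tag{24}$$
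For $g_i(t)=t$ it is the Reynolds theorem.

Let the density be $1$, and let $\mathbf v\in C^2_g$, $p\in C^1_g$ and $\mathbf W\in C^0_g$ be the velocity, pressure and body force. For a viscosity $\nu>0$, the stress is
$$\mathbf T=-p\mathbf I+\nu\big(\nabla_g\mathbf v+(\nabla_g\mathbf v)^{\mathsf T}\big).$$

Conservation of mass says that the left side of (24) vanishes for $\Xi=1$. Conservation of momentum says that for $\Xi=v_i$ it equals
$$\int_\Gamma(\mathbf T\,d\boldsymbol{\mathcal S})_i+\int_\Sigma W_i\,dV\,d\mu_0 .$$
By (7) and (24), both laws hold for all the control volumes above if
$$\partial_t^g\mathbf v+(\mathbf v\cdot\nabla_g)\mathbf v=-\nabla_gp+\nu\Delta_g\mathbf v+\mathbf W,\qquad\nabla_g\cdot\mathbf v=0. \tag{25}$$
Conversely, the two laws imply (25). In the coordinates $(g_0,G)$, the residuals of (25) are continuous and have zero integral over every box, so they vanish.

### 4.2. The global flows

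The substitution $(s,\xi)=(g_0(t),G(x))$ turns (25) into the classical Navier–Stokes system. Coordinates of this kind are familiar in fractal hydrodynamics [6], and the existence part of the next theorem is Leray's [23]. The new assertion is that these flows obey the integral laws on control volumes of the critical smoothness.

**Theorem 4.** *Let $g_1,g_2,g_3$ be given by (2) with $1/r\le D_i\le1$, and let $g_0(t)=\lambda_0t^{D_0}$ with $\lambda_0,D_0>0$. Let $\mathbf v_0=U_0\circ G$, where $U_0\in L^2(\mathbb R^3;\mathbb R^3)$ is divergence free. Then (25) with $\mathbf W=0$ has a solution for all $t>0$, in the almost-everywhere sense, with initial value $\mathbf v_0$ and*
$$\frac12\int|\mathbf v(t)|^2dV+\nu\int_0^t\!\!\int|\nabla_g\mathbf v|^2dV\,d\mu_0\le\frac12\int|\mathbf v_0|^2dV,$$
*where the norms are Euclidean. For every bounded $C^r$ domain $\Omega$, this solution satisfies*
$$\int_{\partial\Omega}\mathbf v\cdot d\mathbf S=0\quad\text{for almost every }t,$$
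*and, for all $0<t_1<t_2$,*
$$\Big[\int_\Omega\mathbf v\,dV\Big]_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_{\partial\Omega}(\mathbf T-\mathbf v\otimes\mathbf v)\,d\mathbf S\,d\mu_0 . \tag{26}$$
*The boundary values are the traces of Theorem 3, and the integrals converge absolutely.*

*Proof.* Let $(U,P)$ be a Leray solution on $\mathbb R^3$ with initial value $U_0$ [23]. The velocity is weakly continuous in $L^2$ and satisfies the energy inequality. On bounded time intervals, $U\in L^{10/3}$, $P\in L^{5/3}$ and $(U\cdot\nabla)U\in L^{5/4}$ in space-time. The maximal regularity of the Stokes system gives the standard conclusion (see [24])
$$\partial_sU,\ \nabla^2U,\ \nabla P\in L^{5/4}_{\rm loc}\big((0,\infty)\times\mathbb R^3\big).$$

Put $(\mathbf v,p)(t,x)=(U,P)(g_0(t),G(x))$, and define the $g$-derivatives through the weak derivatives of $(U,P)$. Equation (25) and the energy inequality follow by the change of variables.

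The tensor
$$\Pi=-P\mathbf I+\nu\big(\nabla U+(\nabla U)^{\mathsf T}\big)-U\otimes U$$
belongs to $L^1_{\rm loc}((0,\infty);W^{1,1}_{\rm loc}(\mathbb R^3))$ and satisfies $\partial_sU=\operatorname{div}\Pi$. Integrate this identity over $(g_0(t_1),g_0(t_2))\times G(\Omega)$. By weak continuity, its left side becomes the left side of (26) for all $t_1,t_2$.

Theorem 3, applied at almost every time to the rows of $\Pi$, turns its right side into the right side of (26). Estimate (20), applied after a fixed cutoff, gives absolute convergence in space and time. Applying Theorem 3 to $U$ gives the mass balance. ∎

If $r\min_iD_i<1$, Section 3.6 provides a $C^r$ control volume on which the surface integral of a nonzero constant pressure already fails to converge absolutely.

## 5. Conclusion

The integral theorems of the vector calculus with respect to continuous monotone functions hold, with finite line and area elements, on all $C^r$ surfaces exactly when those functions are locally $1/r$-Hölder. This covers every dimension and codimension, arbitrarily small exponents, singular measures and the critical case. The main estimate is (8), which for power laws is the Jacobian form (9) of the Colombini–Jannelli–Spagnolo lemma. For power laws with exponents at most one, the same boundary smoothness gives Sobolev traces and the integral balances of mass and momentum for global finite-energy flows. No claim is made about the smoothness or uniqueness of these flows.
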